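\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dO}{\partial\Omega}
\newcommand{\Le}{\lvert\log\eps\rvert}
\newcommand{\Lh}{\lvert\log h\rvert}
\newcommand{\Leta}{\lvert\log\eta\rvert}
\newcommand{\Ed}{E_{\eps,\eta}^{\delta}}
\newcommand{\G}{\mathcal{G}_\eps}
\newcommand{\F}{\mathcal{F}_\eps}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{W_\Omega^\delta}
\newcommand{\om}{\overline{m}}
\renewcommand{\d}{\,\mathrm{d}}

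\title{A short proof of the $\Gamma$-expansion for boundary vortices in thin films with Dzyaloshinskii-Moriya interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ignat and L'Official obtained the second-order $\Gamma$-expansion of the micromagnetic energy with Dzyaloshinskii-Moriya interaction in a thin-film regime for boundary vortices, by comparison with the theory of Ignat and Kurzke. We give a self-contained proof of this expansion, in the same regimes and with the same compactness statements. A linear smoothing at a well-chosen scale reduces the vectorial problem to a scalar one. A single inequality on the real line then yields both lower bounds, the core constant, the single multiplicity of the vortices and the interior compactness. The recovery sequence is given by a closed formula.
\end{abstract}

\tableofcontents

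\section{Introduction}

Let $\Omega\subset\R^2\simeq\C$ be a bounded, simply connected $C^{1,1}$ domain, with outer unit normal $\nu$, unit tangent $\tau=i\nu$ and boundary curvature $\kappa$. A ferromagnetic film of thickness $h$ occupies $\Omega_h=\Omega\times(0,h)$. The rescaled energy of a magnetization $m\in H^1(\Omega_h,\Sp^2)$ is
\begin{equation*}
E_h(m)=\frac1{\Le}\left(\frac1h\int_{\Omega_h}|\nabla m|^2
+\frac1{h\eta^2}\int_{\Omega_h}\sum_{j=1}^3\widehat D_j\cdot(\partial_jm\wedge m)
+\frac1{h\eta^2}\int_{\R^3}|\nabla u|^2\right),
\qquad \eps=\frac{\eta^2}{h\Lh}.
\end{equation*}
Here $\eta$ is the rescaled exchange length, the vectors $\widehat D_j=(\widehat D_{j1},\widehat D_{j2},\widehat D_{j3})$ form the Dzyaloshinskii-Moriya (DMI) tensor, and the stray-field potential $u\in H^1(\R^3)$ solves $\Delta u=\nabla\cdot(m\mathbf 1_{\Omega_h})$.

The main result of Ignat and L'Official \cite{IL} is the second-order $\Gamma$-expansion of $E_h$, stated below as Theorem~\ref{thm:3D}. It rests on a dimension reduction and on the expansion of a two-dimensional functional. In \cite{IL}, all three are derived from the case $\widehat D=0$, whose analysis occupies the two papers \cite{IK21,IK22}. We prove all three directly, without using any result of these papers. The theorems are due to those authors, and our contribution is the proof.

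Limits are taken along an arbitrary sequence of parameters, which also covers families. Estimates are meant for small parameters, with constants $C$ independent of them. We write $a\ll b$ for $a/b\to0$. Throughout, $p$ ranges over $[1,\infty)$ and $q$ over $[1,2)$ when they denote exponents.

\subsection{The thin-film regimes}

Fix $\delta\in\R^2$ and set
\begin{equation*}
\Theta_h=\sum_{j=1}^2\Big|\frac{\widehat D_{j3}}{\eta^2}-2\delta_j\Big|
+\frac1{\eta^2}\Big(\sum_{j,k=1}^2|\widehat D_{jk}|+\sum_{k=1}^3|\widehat D_{3k}|\Big).
\end{equation*}
We consider $h\to0$ in the two regimes
\begin{align}
\frac1{\Lh}&\ll\eps\ll1, &\Theta_h&\ll\Le^{1/2},\label{R1}\\
\frac{\log\Lh}{\Lh}&\ll\eps\ll1, &\Theta_h&\ll\Le^{-1/2}.\label{R2}
\end{align}
Regime \eqref{R1} contains the first regime of \cite{IL}, and \eqref{R2} is the second one. In both, $\eta^2\le h\Lh$, so that $\Leta\ge\frac13\Lh\gg1/\eps$. Hence both imply
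\begin{equation}\label{R0}
\eps\to0,\qquad\eta\to0,\qquad\Le\ll\Leta .
\end{equation}

\subsection{Dimension reduction}

Let $\om=(\om',\om_3)=\frac1h\int_0^hm(\cdot,x_3)\d x_3$. For $v\in H^1(\Omega,\R^2)$, with $v\wedge w=v_1w_2-v_2w_1$, define
\begin{equation*}
\Ed(v)=\int_\Omega\Big(|\nabla v|^2+2\delta\cdot\nabla v\wedge v+\frac{(1-|v|^2)^2}{\eta^2}\Big)
+\frac1{2\pi\eps}\int_{\dO}(v\cdot\nu)^2 .
\end{equation*}

\begin{theorem}[{\cite[Theorem 1.1]{IL}}]\label{thm:red}
Assume \eqref{R1}. If $\limsup E_h(m_h)<\infty$, then $\frac1h\int_{\Omega_h}|\nabla m_h|^2=O(\Le)$ and
\begin{equation*}
\Le\,E_h(m_h)\ge\Ed(\om_h')-R_h ,
\end{equation*}
where $R_h=o(\Le)$, and $R_h=o(1)$ in the regime \eqref{R2}. If $m_h=(v_h(x_1,x_2),0)$ with $|v_h|=1$ and $\int_\Omega|\nabla v_h|^2=O(\Le)$, then $\big|\Le E_h(m_h)-\Ed(v_h)\big|\le R_h$ with $R_h$ of the same size.
\end{theorem}

\subsection{Gamma-convergence of the two-dimensional functional}

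Vortices are detected by the global Jacobian of \cite{IK21}, which acts on Lipschitz functions $\zeta$ on $\overline\Omega$:
\begin{equation*}
\langle\J(v),\zeta\rangle=-\int_\Omega v\wedge\nabla v\cdot\nabla^\perp\zeta,\qquad\nabla^\perp=(-\partial_2,\partial_1).
\end{equation*}
Such functionals are measured by $\|T\|_*=\sup\{|\langle T,\zeta\rangle|:|\nabla\zeta|\le1\}$.

\begin{definition}\label{def:W}
A \emph{configuration} $(a,d)$ consists of distinct points $a_1,\dots,a_N\in\dO$ and multiplicities $d_j\in\Z\setminus\{0\}$ with $\sum_jd_j=2$. We associate with it
\begin{equation*}
M=\sum_j|d_j|,\qquad J=-\kappa\,\mathcal H^1\llcorner\dO+\pi\sum_jd_j\boldsymbol\delta_{a_j}.
\end{equation*}
A \emph{boundary phase} is a function $\ph_0\in BV(\dO)$ with $e^{i\ph_0}\in\{\pm\tau\}$ a.e.\ and $\partial_\tau\ph_0=-J$. It is unique up to a constant in $\pi\Z$. Let $\ph_*$ be its bounded harmonic extension. When all $d_j=\pm1$, the \emph{renormalised energy} is
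\begin{equation*}
\W(a,d)=\lim_{r\to0}\Big(\int_{\Omega\setminus\bigcup_jB_r(a_j)}\big(|\nabla\ph_*|^2-2\delta\cdot\nabla\ph_*\big)-N\pi\log\frac1r\Big).
\end{equation*}
The limit exists by Lemma~\ref{lem:W}. We also set $\gamma_0=\pi\log\frac e{4\pi}$.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{IL}}]\label{thm:2D}
Assume \eqref{R0}, and let $v_\eps\in H^1(\Omega,\R^2)$ satisfy $\Ed(v_\eps)\le C\Le$.
\begin{itemize}
\item[(i)] \textbf{Boundary compactness.} There are a subsequence, a configuration and a boundary phase $\ph_0$ such that $\|\J(v_\eps)-J\|_*\to0$ and $v_\eps\to e^{i\ph_0}$ in every $L^p(\dO)$.
\item[(ii)] \textbf{First order.} If $\|\J(v_\eps)-J\|_*\to0$ for some configuration, then $\liminf\Ed(v_\eps)/\Le\ge\pi M$.
\item[(iii)] \textbf{Second order.} If in addition $\limsup\big(\Ed(v_\eps)-\pi M\Le\big)<\infty$, then all $d_j=\pm1$ and
\begin{equation*}
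\liminf\big(\Ed(v_\eps)-N\pi\Le\big)\ge\W(a,d)+N\gamma_0 .
\end{equation*}
\item[(iv)] \textbf{Interior compactness.} Under the assumptions of (iii), $v_\eps$ is bounded in every $W^{1,q}(\Omega)$. A subsequence converges to $e^{i\widehat\ph_0}$ weakly in every $W^{1,q}(\Omega)$ and strongly in every $L^p(\Omega)$, where $\widehat\ph_0\in\bigcap_qW^{1,q}(\Omega)$ has trace $\ph_0$. Moreover $\J(e^{i\widehat\ph_0})=J$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{IL}}]\label{thm:up}
Assume \eqref{R0}. For every configuration there are $v_\eps\in H^1(\Omega,\Sp^1)$ such that $\|\J(v_\eps)-J\|_*\to0$, $v_\eps\to e^{i\ph_*}$ in every $L^p(\Omega)$ and $L^p(\dO)$, and $\Ed(v_\eps)/\Le\to\pi M$. If all $d_j=\pm1$, then also
\begin{equation*}
\Ed(v_\eps)-N\pi\Le\to\W(a,d)+N\gamma_0 .
\end{equation*}
\end{theorem}

\subsection{Gamma-convergence of the three-dimensional energy}

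\begin{theorem}[{\cite[Theorems 1.10--1.12]{IL}}]\label{thm:3D}
Assume \eqref{R1}. In (i)--(iii), let $\limsup E_h(m_h)<\infty$.
\begin{itemize}
\item[(i)] \textbf{Boundary compactness.} There are a subsequence, a configuration and a boundary phase $\ph_0$ such that $\|\J(\om_h')-J\|_*\to0$ and $\om_h\to(e^{i\ph_0},0)$ in every $L^p(\dO)$.
\item[(ii)] \textbf{First order.} If $\|\J(\om_h')-J\|_*\to0$ for some configuration, then $\liminf E_h(m_h)\ge\pi M$.
\item[(iii)] \textbf{Second order and interior compactness.} If in addition \eqref{R2} holds and $\limsup\Le(E_h(m_h)-\pi M)<\infty$, then all $d_j=\pm1$ and
\begin{equation*}
\liminf\Le\,\big(E_h(m_h)-N\pi\big)\ge\W(a,d)+N\gamma_0 .
\end{equation*}
A subsequence of $\widetilde m_h(x)=m_h(x_1,x_2,hx_3)$ converges in every $L^p(\Omega_1)$ to a map $(\widetilde m'(x_1,x_2),0)$ with $\widetilde m'\in\bigcap_qW^{1,q}(\Omega,\Sp^1)$ and $\J(\widetilde m')=J$.
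\item[(iv)] \textbf{Upper bound.} For every configuration there are $m_h\in H^1(\Omega_h,\Sp^1\times\{0\})$, independent of $x_3$, with $\|\J(m_h')-J\|_*\to0$ and $E_h(m_h)\to\pi M$. If \eqref{R2} holds and all $d_j=\pm1$, then also $\Le(E_h(m_h)-N\pi)\to\W(a,d)+N\gamma_0$.
\end{itemize}
\end{theorem}

\subsection{Related work}

The scalar problem behind these theorems goes back to Alberti, Bouchitt\'e and Seppecher \cite{ABS}. For periodic potentials it was studied by Kurzke \cite{Ku1,Ku2} and by Garroni and M\"uller \cite{GM}. The closest earlier work is that of Ignat and Kurzke \cite{IK21,IK22}, on which both \cite{IL} and the extension to applied fields \cite{AK} rely. We keep its overall plan: average in $x_3$, pass to an $\Sp^1$-valued map, and study the phase. The steps themselves are carried out differently.

\emph{Passing to the phase.} In \cite{IK21} this is done by solving Ginzburg-Landau problems on the cells of a grid and applying the modulus estimate of \cite{IKL}. We instead solve one linear Neumann problem. Smoothing and then projecting is a classical device \cite{SU,BN}, and our choice of scale is an averaging argument in the spirit of Struwe \cite{St}. The identity used to compare Jacobians is taken from \cite{IK21}.

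\emph{The scalar problem.} In \cite{IK21} the lower bounds combine a first-order compactness theory, a co-area argument for the multiplicities, and a comparison with the layer solution, whose minimality is due to Cabr\'e and Sol\`a-Morales \cite{CSM}. Recently Cabr\'e, C\'onsul and Kurzke \cite{CCK} obtained a second-order expansion for general double-well potentials through constrained minimisers, blow-up and a classification of entire solutions. Here all lower bounds come from Lemma~\ref{lem:one}, which needs no equation and no rearrangement, but does use the explicit potential $\sin^2$. Level-set decompositions of the $H^{1/2}$ energy are standard, and the lemma can be read as an explicit calibration by translates of the arctangent profile. Such calibrations were constructed in general by Cabr\'e, Erneta and Felipe-Navarro \cite{CEF}. The idea of extracting a $BV$ approximation from one good scale (Lemma~\ref{lem:step}) appears in Conti, Garroni and M\"uller \cite{CGM}.

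\emph{The stray field.} The splitting into bulk and lateral charges follows \cite{Ca,KS,IK22}. The out-of-plane component needs no separate computation, because of the classical sum rule for demagnetizing factors.

\subsection{Outline and standard tools}

Section~\ref{sec:2D} proves Theorems~\ref{thm:2D} and~\ref{thm:up}. Section~\ref{sec:3D} proves Theorems~\ref{thm:red} and~\ref{thm:3D}. We write $\|\cdot\|_p$ for $L^p$ norms. Besides the usual Sobolev and trace theorems, including $\|u\|_{L^2(\dO)}^2\le C\|u\|_2\|u\|_{H^1}$, we use the following facts.
\begin{itemize}
\item[(T1)] A Riemann map $\Phi$ from the unit disk $B$ onto $\Omega$ extends to a $C^1$ diffeomorphism $\overline B\to\overline\Omega$ with $\Phi'\ne0$ \cite[Chapter 3]{Po}.
\item[(T2)] If $u\in H^1(\Omega)$, $\Delta u\in L^2(\Omega)$ and $\partial_\nu u=0$ weakly, then $\|u\|_{H^2}\le C(\|\Delta u\|_2+\|u\|_2)$ \cite[Chapter 2]{Gr}.
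\item[(T3)] The Gagliardo-Nirenberg inequalities $\|u\|_{W^{1,4}}^2\le C\|u\|_\infty\|u\|_{H^2}$ and $\|u\|_\infty^3\le C\|u\|_2\|u\|_{W^{1,4}}^2$ hold on $\Omega$ \cite{Ni}.
\end{itemize}

\section{The two-dimensional model}\label{sec:2D}

For $\ph\in W^{1,1}(\Omega)$ and Lipschitz $\zeta$, integration by parts gives
\begin{equation}\label{ibp}
\langle\J(e^{i\ph}),\zeta\rangle=-\int_\Omega\nabla\ph\cdot\nabla^\perp\zeta=\int_{\dO}\ph\,\partial_\tau\zeta .
\end{equation}
Thus $\|\J(e^{i\ph})-J\|_*\le\|\ph-\ph_0\|_{L^1(\dO)}$ if $\ph_0$ is a boundary phase for $J$. For $\ph\in H^1(\Omega)$ we set
\begin{equation*}
\G(\ph)=\Ed(e^{i\ph})=\int_\Omega\big(|\nabla\ph|^2-2\delta\cdot\nabla\ph\big)+\frac1{2\pi\eps}\int_{\dO}(e^{i\ph}\cdot\nu)^2 .
\end{equation*}

\subsection{Approximation by $\Sp^1$-valued maps}

\begin{lemma}\label{lem:approx}
Assume \eqref{R0} and $\Ed(v_\eps)\le C\Le$. There are $\ph_\eps\in H^1(\Omega)$ and $X_\eps\in L^2(\Omega)$ such that
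\begin{equation}\label{approx1}
\Ed(v_\eps)\ge\G(\ph_\eps)+\|X_\eps\|_2^2-o(1),\qquad|\nabla v_\eps|\le2|\nabla\ph_\eps|+2X_\eps .
\end{equation}
Moreover $v_\eps-e^{i\ph_\eps}\to0$ in every $L^p(\Omega)$ and $L^p(\dO)$, and $\|\J(v_\eps)-\J(e^{i\ph_\eps})\|_*\to0$.
\end{lemma}

\begin{proof}
We drop the index $\eps$ and put $\sigma^2=\Le/\Leta\to0$. Since $|2\delta\cdot\nabla v\wedge v|\le\frac12|\nabla v|^2+C+C(1-|v|^2)^2$, we have
\begin{equation*}
\|\nabla v\|_2^2+\eta^{-2}\big\|1-|v|^2\big\|_2^2\le C\Le .
\end{equation*}

\emph{Step 1: Choice of scale.} For $t>0$, let $u_t$ solve $u_t-t\Delta u_t=v$ in $\Omega$ with $\partial_\nu u_t=0$. Expand $v$ in Neumann eigenfunctions, with eigenvalues $\lambda_n$ and coefficients $\widehat v_n$. Then
\begin{equation*}
\int_0^\infty\|\Delta u_t\|_2^2\d t=\sum_n|\widehat v_n|^2\int_0^\infty\frac{\lambda_n^2\d t}{(1+t\lambda_n)^2}=\|\nabla v\|_2^2 .
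\end{equation*}
As $\int_\eta^{\sqrt\eta}\mathrm dt/t=\frac12\Leta$, some $t\in(\eta,\sqrt\eta)$ satisfies $t\|\Delta u_t\|_2^2\le C\sigma^2$. Set $u=u_t$ and $R=|u|$. We have $\eta\Le^{1/2}\le\sigma\sqrt t$ and $\sigma\ge\sqrt t$. Using $u-v=t\Delta u$ and (T2), we get
\begin{equation}\label{scale}
\|u-v\|_2+\|R-1\|_2\le C\sigma\sqrt t,\qquad\|u\|_{H^2}\le C\sigma/\sqrt t .
\end{equation}

\emph{Step 2: The phase.} By (T3) and \eqref{scale},
\begin{equation*}
\|R-1\|_\infty^3\le C\|R-1\|_2\big(1+\|u\|_\infty\|u\|_{H^2}\big)\le C\sigma^2\big(1+\|R-1\|_\infty\big).
\end{equation*}
Hence $R\to1$ uniformly. Since $u$ is continuous and $\Omega$ is simply connected, $u=Re^{i\ph}$ with $\ph\in W^{1,4}(\Omega)$. By (T3) again,
\begin{equation*}
\int_\Omega|1-R^2|\,|\nabla\ph|^2\le C\|R-1\|_2\|\nabla u\|_4^2\le C\sigma^2 .
\end{equation*}
Also $\int_\Omega\nabla u\cdot\nabla(v-u)=t\|\Delta u\|_2^2\ge0$. With $X=(|\nabla R|^2+|\nabla(v-u)|^2)^{1/2}$, it follows that
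\begin{equation*}
\|\nabla v\|_2^2\ge\|\nabla u\|_2^2+\|\nabla(v-u)\|_2^2\ge\|\nabla\ph\|_2^2+\|X\|_2^2-C\sigma^2 .
\end{equation*}
The pointwise bound in \eqref{approx1} follows from $v=(v-u)+Re^{i\ph}$.

\emph{Step 3: The remaining terms.} Let $V=e^{i\ph}$. Then $\|v-V\|_2\le C\eta^{1/4}$ and $\|v-V\|_{H^1}\le C\Le^{1/2}$. By \eqref{R0} and the trace inequality, the norms of $v-V$ in $L^2(\Omega)$ and $L^2(\dO)$ are $O(\eps^n)$ for every $n$. Interpolation with the $H^1$ bound gives the $L^p$ statements. The boundary terms of $\Ed(v)$ and $\Ed(V)$ therefore differ by $o(1)$. Next,
\begin{equation*}
v\wedge\nabla v-V\wedge\nabla V=(v-V)\wedge\nabla(v+V)+\nabla\big(V\wedge(v-V)\big).
\end{equation*}
Applying the second equality of \eqref{ibp} to the last term gives
\begin{equation*}
\|\J(v)-\J(V)\|_*\le\|v-V\|_2\|\nabla(v+V)\|_2+\|v-V\|_{L^1(\dO)}\to0 .
\end{equation*}
The DMI term of $\Ed(v)$ equals $\langle\J(v),2(\delta_2x_1-\delta_1x_2)\rangle$, so it also changes by $o(1)$. This proves \eqref{approx1}.
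\end{proof}

\subsection{The energy of the lifting on the unit circle}

Let $\Phi$ be as in (T1), and set
\begin{equation*}
w(y)=|\Phi'(e^{iy})|,\qquad\vartheta=\arg\Phi',\qquad\beta=\vartheta-\delta\cdot\Phi .
\end{equation*}
The weight $w$ is continuous and positive. The angle of $\tau$ at $\Phi(e^{iy})$ is $y+\frac\pi2+\vartheta(e^{iy})$, so the harmonic functions $\vartheta$ and $\beta$ have Lipschitz boundary values. They thus belong to $H^{3/2}(B)\subset W^{1,4}(B)$, and $\partial_\nu\beta\in L^2(\partial B)$. To a phase $\ph$ we associate
\begin{equation}\label{dict}
\psi=\ph\circ\Phi-\vartheta\quad\text{on }B,\qquad f(y)=\psi(e^{iy})-y-\frac\pi2\quad\text{on }\R .
\end{equation}
Then $f(y+2\pi)=f(y)-2\pi$, and $e^{i\ph}=e^{if}\tau$ on the boundary. Conformal invariance of $\int_\Omega|\nabla(\ph-\delta\cdot x)|^2$ gives
\begin{equation}\label{disk}
\G(\ph)=\int_B|\nabla\psi|^2+\Lambda(\psi)+\frac1{2\pi\eps}\int_0^{2\pi}w\sin^2f ,
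\end{equation}
where
\begin{equation*}
\Lambda(\psi)=2\int_B\nabla\psi\cdot\nabla\beta+\int_B|\nabla\beta|^2-|\delta|^2|\Omega| .
\end{equation*}
For $\psi\in W^{1,4/3}(B)$ we have $\int_B\nabla\psi\cdot\nabla\beta=\int_{\partial B}\psi\,\partial_\nu\beta$. So $\Lambda$, which contains the DMI, is continuous under $L^2(\partial B)$ convergence of traces.

Set
\begin{equation*}
\omega_f(s)=\int_0^{2\pi}|f(y+s)-f(y)|^2\d y,\qquad k(s)=\frac1{4\pi\sin^2(s/2)}\ge\frac1{\pi s^2},
\end{equation*}
and define $\omega_\psi$ in the same way from $y\mapsto\psi(e^{iy})$. The harmonic extension $\psi^*$ of $\psi|_{\partial B}$ satisfies Douglas' formula $\int_B|\nabla\psi^*|^2=\int_0^\pi\omega_\psi k$, as one checks on Fourier modes. Moreover $\omega_f=\omega_\psi+2\pi s^2$, and $\int_0^\pi2\pi s^2k=\int_0^\pi s\cot\frac s2\d s=4\pi\log2$. Therefore
\begin{equation}\label{circle}
\G(\ph)=\F(f)-4\pi\log2+\Lambda(\psi)+\int_B|\nabla(\psi-\psi^*)|^2,
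\end{equation}
where
\begin{equation*}
\F(f)=\int_0^\pi\omega_f\,k+\frac1{2\pi\eps}\int_0^{2\pi}w\sin^2f .
\end{equation*}

We next describe the limit objects in these coordinates. For a configuration, write $a_j=\Phi(b_j)$ and $b_j=e^{i\alpha_j}$. Under \eqref{dict}, its boundary phases correspond exactly to the step functions $f_0:\R\to\pi\Z$ that jump by $-\pi d_j$ at the points of $\alpha_j+2\pi\Z$. For $b\in\overline B$ let $A_b(z)=\arg(1-\bar bz)\in[-\frac\pi2,\frac\pi2]$. Since $A_1(e^{iy})=\frac{y-\pi}2$ for $0<y<2\pi$, the function $\ph_*$ corresponds, up to a constant in $\pi\Z$, to
\begin{equation}\label{psi0}
\psi_0=\frac\pi2+\sum_jd_j\Big(\frac{\alpha_j}2+A_{b_j}\Big).
\end{equation}
Expanding in power series on smaller disks, we find
\begin{equation}\label{inner}
\int_B\nabla A_b\cdot\nabla A_c=-\pi\log|1-\bar bc|\qquad(b,c\in\overline B,\ \bar bc\ne1).
\end{equation}

\begin{lemma}\label{lem:W}
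If all $d_j=\pm1$, the limit in Definition~\ref{def:W} exists and
\begin{equation*}
\W(a,d)=-2\pi\sum_{j<l}d_jd_l\log|b_j-b_l|+\pi\sum_j\log w(\alpha_j)+\Lambda(\psi_0).
\end{equation*}
\end{lemma}

\begin{proof}
Let $U_r=\Phi^{-1}\big(\Omega\setminus\bigcup_jB_r(a_j)\big)$. The integral in Definition~\ref{def:W} equals $\int_{U_r}|\nabla(\psi_0+\beta)|^2-|\delta|^2|\Omega|+o(1)$. Expand the square, using \eqref{psi0} and $|\nabla A_{b_j}|=|z-b_j|^{-1}$. All terms except the $|\nabla A_{b_j}|^2$ are integrable on $B$. By \eqref{inner}, they produce the first and last terms of the formula. Polar coordinates centred at $b_j$ give
\begin{equation*}
\int_{B\setminus B_\rho(b_j)}|z-b_j|^{-2}=\int_{-\pi/2}^{\pi/2}\log_+\frac{2\cos\theta}\rho\d\theta=\pi\log\frac1\rho+o(1).
\end{equation*}
The hole of $U_r$ at $b_j$ is squeezed between the disks about $b_j$ of radii $(1\pm o(1))r/w(\alpha_j)$, intersected with $B$. Hence $\int_{U_r}|\nabla A_{b_j}|^2=\pi\log(w(\alpha_j)/r)+o(1)$, which completes the proof.
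\end{proof}

\subsection{Compactness and lower bounds for liftings}

We first show that a function of logarithmic energy is polynomially close to a step function.

\begin{lemma}\label{lem:step}
Let $f(\cdot+2\pi)=f-2\pi$ and $\F(f)\le C\Le$. There is a step function $K:\R\to\pi\Z$ with $K(\cdot+2\pi)=K-2\pi$ that has at most $C'$ jumps per period, each of size $\pi$, and satisfies $\|f-K\|_{L^2(0,2\pi)}\le\eps^{1/10}$.
\end{lemma}

\begin{proof}
Norms are taken over one period. Let $n(y)$ be the point of $\pi\Z$ nearest to $f(y)$, with ties rounded up. Then $\|f-n\|_2^2\le C\eps\Le$. Since $\int_0^\pi\omega_f(s)s^{-2}\d s\le C\Le$, there is $s\in(\eps^{1/2},\eps^{1/4})$ with $\omega_f(s)\le Cs$, and hence $\omega_n(s)\le Cs$.

Let $\bar n(y)=\frac1s\int_0^sn(y+t)\d t$. The increments of $n$ lie in $\pi\Z$, so
\begin{equation*}
\|\bar n'\|_1=\frac1s\|n(\cdot+s)-n\|_1\le\frac{\omega_n(s)}{\pi s}\le C .
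\end{equation*}
Also,
\begin{equation*}
\|\bar n-n\|_2^2\le\frac1s\int_0^s\omega_n\le Cs\int_0^s\frac{\omega_f(t)}{t^2}\d t+C\eps\Le\le C\eps^{1/4}\Le .
\end{equation*}
By the one-dimensional co-area formula, there is $c\in(\frac\pi3,\frac{2\pi}3)$ such that $\bar n\in c+\pi\Z$ at no more than $C'$ points per period. Let $K(y)$ be the element of $\pi\Z$ in $(\bar n(y)-c,\bar n(y)-c+\pi]$. It can jump only at these points, and only by $\pm\pi$. We have $|K-\bar n|\le\frac{2\pi}3$ everywhere, and $|n-\bar n|\ge\frac\pi3$ wherever $K\ne n$. Thus $|K-\bar n|\le2|n-\bar n|$, and the estimate follows.
\end{proof}

The next lemma is the heart of the proof. It bounds the cost of one transition using only the increments shorter than $r$.

\begin{lemma}\label{lem:one}
Let $0<r\le\ell\le1$ and $0<\lambda\le\frac12$. Put $I=(-4\ell,4\ell)$, $Z=\{\ell\le|y|\le4\ell\}$ and $H=\mathbf 1_{(0,\infty)}$. Every measurable $g:\R\to[0,\pi]$ satisfies
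\begin{equation*}
\int_0^r\!\!\int_I\frac{|g(y+s)-g(y)|^2}{\pi s^2}\d y\d s+\frac1\lambda\int_I\sin^2g
\ \ge\ \pi\log\frac r{2\lambda}-\frac{C\lvert\log\lambda\rvert}\ell\int_Z|g-\pi H| ,
\end{equation*}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
\emph{Step 1: Two levels.} Fix $0<a<b<\pi$. For $0<s\le r$, set
\begin{equation*}
T_s=\big|\{y\in I:g(y)\le a,\ g(y+s)>b\}\big|,\qquad L=\big|\{y\in I:a<g(y)\le b\}\big| .
\end{equation*}
Let $u=\mathbf 1_{\{g>b\}}$ and $\xi(b)=\frac1\ell\int_Z|u-H|$. Let $\chi$ equal $1$ on $[-2\ell,2\ell]$, vanish outside $[-3\ell,3\ell]$, and be affine in between. If $u(y+s)-u(y)=1$ and $y\in I$, then $y$ is counted by $T_s$ or by $L$. Hence
\begin{equation*}
T_s+L\ge\int_\R\chi\,\big(u(\cdot+s)-u\big)=\int_\R u\,\big(\chi(\cdot-s)-\chi\big)\ge s-s\,\xi(b).
\end{equation*}
For the last inequality, note that the integral equals $s$ when $u$ is replaced by $H$, and that $|\chi(\cdot-s)-\chi|\le\frac s\ell\mathbf 1_Z$.

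For the profile $\frac\pi2+\arctan(y/\lambda)$, the length of the layer between the two levels is
\begin{equation*}
L_0=\lambda(\cot a-\cot b)=\lambda\,\frac{\sin(b-a)}{\sin a\sin b}.
\end{equation*}
If $L_0<r$, divide the previous inequality by $s^2$ and integrate over $(L_0,r)$. This gives
\begin{equation}\label{levels}
\int_0^r\frac{T_s}{s^2}\d s+\frac L{L_0}\ge\log\frac r{L_0}-\xi(b)\log_+\frac r{L_0}.
\end{equation}
If $L_0\ge r$, then \eqref{levels} is trivial.

\emph{Step 2: An identity.} For $t\in[0,\pi]$,
\begin{equation}\label{ident}
\int_0^t\!\!\int_t^\pi\frac{\sin a\sin b}{\sin(b-a)}\d b\d a=\frac\pi2\sin^2t .
\end{equation}
Indeed, restrict the integral to $b-a>\rho$, with $\rho$ small. The resulting function of $t$ vanishes at $0$, and its derivative is
\begin{equation*}
\int_{\substack{0<b<\pi\\|b-t|>\rho}}\frac{\sin t\sin b}{\sin(b-t)}\d b
=\int_{\substack{0<b<\pi\\|b-t|>\rho}}\big(\sin t\cos t+\sin^2t\,\cot(b-t)\big)\d b .
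\end{equation*}
The integral of the cotangent vanishes for $\rho<t<\pi-\rho$, and has modulus at most $\lvert\log\sin t\rvert$ otherwise. So the derivative converges boundedly to $\pi\sin t\cos t$ as $\rho\to0$, which proves \eqref{ident}.

\emph{Step 3: Integration over the levels.} Integrate \eqref{levels} over $\{0<a<b<\pi\}$ and multiply by $\frac2\pi$. Fubini's theorem and \eqref{ident} give
\begin{equation*}
\frac2\pi\iint T_s=\frac1\pi\int_I\big(g(\cdot+s)-g\big)_+^2,\qquad\frac2\pi\iint\frac L{L_0}=\frac1\lambda\int_I\sin^2g .
\end{equation*}
The mean of $\log\lvert\sin\rvert$ over a period is $-\log2$, so $\frac2\pi\iint\log(r/L_0)=\pi\log\frac r{2\lambda}$. Finally, $L_0\ge\lambda(b-a)$ implies $\int_0^b\log_+(r/L_0)\d a\le C\lvert\log\lambda\rvert$, while $\int_0^\pi\xi(b)\d b=\frac1\ell\int_Z|g-\pi H|$.
\end{proof}

\begin{proposition}\label{prop:low}
Let $\G(\ph_\eps)\le C\Le$. After passing to a subsequence and subtracting constants in $2\pi\Z$, the functions $\ph_\eps$ converge in every $L^p(\dO)$ to a boundary phase $\ph_0$ of some configuration, and $\liminf\G(\ph_\eps)/\Le\ge\pi M$.

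If $\G(\ph_\eps)\le\pi M\Le+C$ along this subsequence, then all $d_j=\pm1$, the functions $\ph_\eps$ are bounded in every $W^{1,q}(\Omega)$, and
\begin{equation}\label{low2}
\liminf\Big(\G(\ph_\eps)-N\pi\Le-\int_B|\nabla(\psi_\eps-\psi_\eps^*)|^2\Big)\ge\W(a,d)+N\gamma_0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Compactness.} Since $|\Lambda(\psi)|\le C+C\|\nabla\psi\|_2$, formulas \eqref{disk} and \eqref{circle} give $\|\nabla\psi_\eps\|_2^2+\F(f_\eps)\le C\Le$. Let $K_\eps$ be given by Lemma~\ref{lem:step}. After subtracting constants in $2\pi\Z$, we may assume $|K_\eps|\le C$ on $[0,2\pi]$.

Along a subsequence, the number of jumps of $K_\eps$ and its successive values are constant, and the jump points converge to a set $\Sigma$ that is finite modulo $2\pi$. So there is a step function $f_0:\R\to\pi\Z$ such that, on each compact set $Z\subset\R\setminus\Sigma$, we have $K_\eps=f_0$ for small $\eps$. Consequently
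\begin{equation}\label{rate}
\Le\int_Z|f_\eps-f_0|\to0\qquad\text{for every compact }Z\subset\R\setminus\Sigma .
\end{equation}
The trace theorem bounds $f_\eps-K_\eps$ by $C_p\Le^{1/2}$ in each $L^p(0,2\pi)$. Interpolating with the $L^2$ bound $\eps^{1/10}$ gives $f_\eps\to f_0$ in each $L^p(0,2\pi)$. Since $f_0(\cdot+2\pi)=f_0-2\pi$, the jumps $-\pi d_j$ of $f_0$ at the points $\alpha_j$ define a configuration. Thus $\ph_\eps$ converges to a boundary phase, and $\Lambda(\psi_\eps)\to\Lambda(\psi_0)$.

\emph{Step 2: The basic inequality.} Choose $\ell$ so small that the intervals $I_j=[\alpha_j-4\ell,\alpha_j+4\ell]$ are disjoint modulo $2\pi$ and $I_j\cap\Sigma=\{\alpha_j\}$. Let $w_j=\min_{I_j}w$.

At $\alpha_j$, the function $f_0$ crosses $|d_j|$ intervals $[n\pi,(n+1)\pi]$. For each of them consider the truncation $g_n=\min\{(f_\eps-n\pi)_+,\pi\}$. Pointwise,
\begin{equation*}
\sum_n|g_n(\cdot+s)-g_n|^2\le|f_\eps(\cdot+s)-f_\eps|^2,\qquad\sum_n\sin^2g_n\le\sin^2f_\eps .
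\end{equation*}
Apply Lemma~\ref{lem:one} with $\lambda=2\pi\eps/w_j$ to $g_n(\alpha_j+\cdot)$ if $d_j<0$, and to $\pi-g_n(\alpha_j+\cdot)$ if $d_j>0$. The error terms tend to zero by \eqref{rate}. Summing over $n$ and $j$, we obtain, uniformly in $r\in(0,\ell]$,
\begin{equation}\label{key}
\F(f_\eps)\ge\pi\sum_j|d_j|\log\frac{r\,w_j}{4\pi\eps}+\int_r^\pi\omega_{f_\eps}k-o(1).
\end{equation}
Together with \eqref{circle}, this proves the first-order bound.

\emph{Step 3: Multiplicities and second order.} Assume now $\G(\ph_\eps)\le\pi M\Le+C$. By \eqref{circle},
\begin{equation}\label{tight}
\F(f_\eps)+\|\nabla(\psi_\eps-\psi_\eps^*)\|_2^2\le\pi M\Le+C .
\end{equation}
For fixed $r$ we have $\int_r^\pi\omega_{f_\eps}k\to\int_r^\pi\omega_{f_0}k$, and this limit is explicit. Let $\theta_{jl}\in[0,\pi]$ be the angular distance between $b_j$ and $b_l$. Then
\begin{equation*}
\omega_{f_0}(s)=\pi^2\sum_{j,l}d_jd_l\,(s-\theta_{jl})_+\qquad(0<s\le\pi).
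\end{equation*}
Integration by parts gives, for $j\ne l$ and as $r\to0$,
\begin{equation*}
\pi^2\int_{\theta_{jl}}^\pi(s-\theta_{jl})\,k=-\pi\log\sin\frac{\theta_{jl}}2=\pi\log\frac2{|b_j-b_l|},
\qquad\pi^2\int_r^\pi s\,k=\pi\log\frac{2e}r+o_r(1).
\end{equation*}
Since $(\sum_jd_j)^2=4$, inequality \eqref{key} yields
\begin{multline*}
\liminf\big(\F(f_\eps)-\pi M\Le\big)-4\pi\log2\ \ge\ \pi\sum_j(d_j^2-|d_j|)\log\frac er\\
+\pi\sum_j|d_j|\log\frac{e\,w_j}{4\pi}-2\pi\sum_{j<l}d_jd_l\log|b_j-b_l|+o_r(1).
\end{multline*}
The left-hand side is bounded above by \eqref{tight}, so letting $r\to0$ forces $|d_j|=1$ for all $j$. Then let $\ell\to0$, so that $w_j\to w(\alpha_j)$. With \eqref{circle} and Lemma~\ref{lem:W}, this gives \eqref{low2}.

\emph{Step 4: The $W^{1,q}$ bound.} Fix $\ell$ again. By \eqref{key} and \eqref{tight}, the function $\psi_\eps-\psi_\eps^*$ is bounded in $H_0^1(B)$, and $\int_r^\pi\omega_{f_\eps}k\le C(1+\lvert\log r\rvert)$ for all $r\in(0,\pi)$. Integrate the latter against $r^{\gamma-1}\d r$, where $0<\gamma<1$. Since $\omega_{\psi_\eps}\le\omega_{f_\eps}$, we get $\int_0^\pi s^{\gamma-2}\omega_{\psi_\eps}\le C_\gamma$. In terms of the Fourier coefficients of the trace,
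\begin{equation*}
\int_B(1-|z|)^\gamma|\nabla\psi_\eps^*|^2\le C\sum_{n\ne0}|n|^{1-\gamma}|\widehat\psi_\eps(n)|^2\le C\int_0^\pi s^{\gamma-2}\omega_{\psi_\eps}(s)\d s\le C_\gamma .
\end{equation*}
Given $q<2$, choose $\gamma$ with $\gamma q<2-q$. H\"older's inequality then bounds $\nabla\psi_\eps^*$ in $L^q(B)$. The traces are bounded in $L^2$, so $\psi_\eps$ is bounded in $W^{1,q}(B)$, and $\ph_\eps$ is bounded in $W^{1,q}(\Omega)$.
\end{proof}

\subsection{Gamma-convergence for vector-valued maps}

\begin{proof}[Proof of Theorem~\ref{thm:2D}]
Apply Lemma~\ref{lem:approx}, and then Proposition~\ref{prop:low} to $\ph_\eps$. With \eqref{ibp}, this proves (i).

For (ii)--(iv), it suffices to show that every subsequence has a further subsequence along which the assertions hold. We take the one given by Proposition~\ref{prop:low}. Its configuration is the prescribed one, because the limit of $\J(v_\eps)$ is unique. Then (ii) and (iii) follow from \eqref{approx1} and the proposition.

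Under the assumptions of (iii), inequalities \eqref{approx1} and \eqref{low2} bound $X_\eps$ in $L^2(\Omega)$. The pointwise bound in \eqref{approx1} then bounds $v_\eps$ in every $W^{1,q}(\Omega)$. Along a further subsequence, $\ph_\eps$ converges weakly in every $W^{1,q}$ and strongly in every $L^p$ to some $\widehat\ph_0$ with trace $\ph_0$. Since $v_\eps-e^{i\ph_\eps}\to0$ in $L^p(\Omega)$, the maps $v_\eps$ converge to $e^{i\widehat\ph_0}$ as stated. Finally, $\J(e^{i\widehat\ph_0})=J$ by \eqref{ibp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Replace each $\alpha_j$ by the $|d_j|$ angles $\alpha_j+n/\Le$, $0\le n<|d_j|$, each carrying the sign of $d_j$. Denote the resulting angles and signs by $\alpha_l'$ and $d_l'$, for $1\le l\le M$. Nothing changes if all $d_j=\pm1$. Set
\begin{equation*}
t_l=\frac{\pi\eps}{w(\alpha_l')},\qquad c_l=\frac{1-t_l}{1+t_l}\,e^{i\alpha_l'},\qquad
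\psi_\eps=\frac\pi2+\sum_ld_l'\Big(\frac{\alpha_l'}2+A_{c_l}\Big).
\end{equation*}
Let $\ph_\eps$ and $f_\eps$ correspond to $\psi_\eps$ through \eqref{dict}, and put $v_\eps=e^{i\ph_\eps}$. The functions $\psi_\eps$ are uniformly bounded and converge to \eqref{psi0} a.e.\ in $B$ and on $\partial B$. This gives the convergence of $v_\eps$ and of $\J(v_\eps)$, and also $\Lambda(\psi_\eps)\to\Lambda(\psi_0)$. It remains to estimate the other two terms of \eqref{disk}.

By \eqref{inner},
\begin{equation*}
\int_B|\nabla\psi_\eps|^2=\pi\sum_l\log\frac{w(\alpha_l')}{4\pi\eps}-2\pi\sum_{l<n}d_l'd_n'\log|1-\bar c_lc_n|+o(1).
\end{equation*}
The second sum is $O(\log\Le)$. If all $d_j=\pm1$, it converges to the corresponding sum in Lemma~\ref{lem:W}.

For $\rho=\frac{1-t}{1+t}$ we have $\frac{1-\rho e^{iy}}{1-e^{iy}}=\frac{1+it\cot(y/2)}{1+t}$. If each $c_l$ were replaced by $e^{i\alpha_l'}$, then $f_\eps$ would take values in $\pi\Z$. Hence
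\begin{equation*}
\lvert\sin f_\eps\rvert\le\sum_lS_l,\qquad S_l(y)=\Big|\sin\arctan\Big(t_l\cot\frac{y-\alpha_l'}2\Big)\Big| .
\end{equation*}
The substitution $x=\tan\frac{y-\alpha_l'}2$ gives
\begin{equation*}
\int_0^{2\pi}S_l^2=\int_\R\frac{2t_l^2\d x}{(x^2+t_l^2)(1+x^2)}=\frac{2\pi t_l}{1+t_l}.
\end{equation*}
So the last term of \eqref{disk} is $O(1)$, and $\G(\ph_\eps)\le\pi M\Le+O(\log\Le)$.

Suppose now that all $d_j=\pm1$. Then $S_l=O(\eps)$ outside any neighbourhood of $\alpha_l+2\pi\Z$. It follows that $\int S_lS_n=o(\eps)$ for $l\ne n$, and that $\frac1{2\pi\eps}\int wS_l^2\to\pi$. The last term of \eqref{disk} is thus at most $N\pi+o(1)$. By Lemma~\ref{lem:W},
\begin{equation*}
\G(\ph_\eps)\le N\pi\Le+\W(a,d)+N\gamma_0+o(1).
\end{equation*}
In both cases the reverse inequality is given by Theorem~\ref{thm:2D}.
\end{proof}

\section{The three-dimensional model}\label{sec:3D}

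\subsection{Reduction to the two-dimensional model}

For $m\in L^2(\Omega_h,\R^3)$, let $S(m)=\frac1{h\eta^2}\int_{\R^3}|\nabla u|^2$, where $\nabla u$ is the orthogonal projection of $m\mathbf 1_{\Omega_h}$ onto gradient fields. Then $\sqrt S$ is a seminorm, and $h\eta^2S(m)\le\|m\|_{L^2(\Omega_h)}^2$. We regard functions on $\Omega$ as functions on $\Omega_h$ independent of $x_3$, and we set
\begin{equation*}
\mu=\frac h{\eta^2}=\frac1{\eps\Lh}.
\end{equation*}

\begin{lemma}\label{lem:stray}
Let $m=(v,g)\in H^1(\Omega,\R^2\times\R)$ with $|m|\le1$, and let $h<\frac12$. Then
\begin{equation*}
\Big|S(m)-\frac1{\eta^2}\int_\Omega g^2-\frac1{2\pi\eps}\int_{\dO}\big((v\cdot\nu)^2-g^2\big)\Big|\le C\mu\big(1+\|\nabla m\|_2^2\big).
\end{equation*}
\end{lemma}

\begin{proof}
\emph{Step 1: In-plane fields.} Put $f=v\cdot\nu$. The charge of $(v,0)\mathbf 1_{\Omega_h}$ is $\rho\otimes\mathbf 1_{(0,h)}$, where $\rho=(\nabla\cdot v)\mathbf 1_\Omega-f\,\mathcal H^1\llcorner\dO$. By Coulomb's formula,
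\begin{equation*}
S(v,0)=\mu\iint K_h(x-y)\d\rho(x)\d\rho(y),\qquad
K_h(x)=\frac1{4\pi h^2}\int_0^h\!\!\int_0^h\frac{\mathrm ds\d s'}{\sqrt{|x|^2+(s-s')^2}}\le\frac1{4\pi|x|}.
\end{equation*}
The bulk--bulk part of the double integral is at most $C\|\nabla v\|_2^2$, by Young's convolution inequality. The mixed part has modulus at most $C\|\nabla v\|_2$, because $|f|\le1$ and
\begin{equation*}
\int_{\dO}\frac{\mathrm d\mathcal H^1(y)}{|x-y|}\le C\big(1+\lvert\log\operatorname{dist}(x,\dO)\rvert\big)\in L^2(\Omega).
\end{equation*}
The boundary--boundary part equals
\begin{equation*}
\int_{\dO}f(x)^2\int_{\dO}K_h(x-y)-\frac12\int_{\dO}\int_{\dO}K_h(x-y)\,|f(x)-f(y)|^2 .
\end{equation*}
Since $\nu$ is Lipschitz, the last integral is at most $C\|f\|_{H^{1/2}(\dO)}^2\le C(1+\|\nabla v\|_2^2)$.

Let $\ell$ be the arclength distance between $x,y\in\dO$. As $\dO$ is $C^{1,1}$, we have, for every $t$,
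\begin{equation*}
0\le\frac1{\sqrt{|x-y|^2+t^2}}-\frac1{\sqrt{\ell^2+t^2}}\le\frac1{|x-y|}-\frac1\ell\le C .
\end{equation*}
Therefore $\int_{\dO}(|x-y|^2+t^2)^{-1/2}\d\mathcal H^1(y)=2\log\frac1t+O(1)$ for $0<t<1$. Averaging over $t=|s-s'|$ gives $\int_{\dO}K_h(x-\cdot)=\frac1{2\pi}\Lh+O(1)$, uniformly in $x\in\dO$. Since $\mu\Lh=1/\eps$, the lemma holds when $g=0$.

\emph{Step 2: The third component.} The potentials of $(v,0)$ and $ge_3$ are respectively even and odd under $x_3\mapsto h-x_3$. Hence $S(m)=S(v,0)+S(ge_3)$. The projection onto gradients has symbol $\xi\otimes\xi/|\xi|^2$, of trace one, so Plancherel's theorem gives
\begin{equation*}
S(ge_1)+S(ge_2)+S(ge_3)=\frac1{\eta^2}\int_\Omega g^2 .
\end{equation*}
Apply Step 1 to $ge_1$ and $ge_2$, and use $\nu_1^2+\nu_2^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Write $m=m_h$ and $\mathcal E=\frac1h\int_{\Omega_h}|\nabla m|^2$. In the regime \eqref{R1} we have $\mu\to0$. Each of $h$, $h/\eta$, $h^2/\eta^2$ and $\eta/\eps$ is at most $\mu$; for the last one this follows from $\eta\Lh\le1$.

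The DMI term of $\Le E_h(m)$ has modulus at most $C(1+\Theta_h)\sqrt{\mathcal E}\le\frac12\mathcal E+C\Le$. Thus $\mathcal E+S(m)\le C\Le$. The Jensen and Poincar\'e inequalities in $x_3$ give
\begin{equation}\label{avg}
\int_\Omega|\nabla\om|^2\le\mathcal E,\qquad\int_\Omega(1-|\om|^2)=\frac1h\int_{\Omega_h}|m-\om|^2\le h^2\mathcal E .
\end{equation}

\emph{Step 1: The DMI term.} By the definition of $\Theta_h$ and by \eqref{avg}, this term equals
\begin{equation*}
\frac2h\int_{\Omega_h}\sum_{j=1}^2\delta_j\,\partial_jm'\wedge m'+O(\Theta_h\sqrt{\mathcal E})
=2\int_\Omega\delta\cdot\nabla\om'\wedge\om'+O\big(h\mathcal E+\Theta_h\sqrt{\mathcal E}\big).
\end{equation*}

\emph{Step 2: The stray field.} By \eqref{avg}, $|\sqrt{S(m)}-\sqrt{S(\om)}|\le\frac h\eta\sqrt{\mathcal E}$. With Lemma~\ref{lem:stray}, this gives
\begin{equation}\label{Sm}
S(m)=\frac1{\eta^2}\int_\Omega\om_3^2+\frac1{2\pi\eps}\int_{\dO}\big((\om'\cdot\nu)^2-\om_3^2\big)+O(\mu\Le).
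\end{equation}
The trace inequality yields
\begin{equation*}
\frac1\eps\int_{\dO}\om_3^2\le C\,\frac\eta\eps\Big(\frac1{\eta^2}\int_\Omega\om_3^2+\mathcal E\Big).
\end{equation*}
Since $\eta/\eps\le\mu\to0$, inserting this in \eqref{Sm} shows that $\eta^{-2}\int_\Omega\om_3^2\le C\Le$. Hence $\frac1\eps\int_{\dO}\om_3^2=O(\mu\Le)$. Finally, $(1-|\om'|^2)^2\le1-|\om'|^2=\om_3^2+(1-|\om|^2)$, so \eqref{avg} and \eqref{Sm} give
\begin{equation*}
S(m)\ge\frac1{\eta^2}\int_\Omega(1-|\om'|^2)^2+\frac1{2\pi\eps}\int_{\dO}(\om'\cdot\nu)^2-C\mu\Le .
\end{equation*}

\emph{Step 3: Conclusion.} Adding the three terms proves the lower bound with
\begin{equation*}
R_h=C\big(\mu\Le+\Theta_h\Le^{1/2}\big).
\end{equation*}
This is $o(\Le)$ under \eqref{R1}. It is $o(1)$ under \eqref{R2}, because $\Le\le\log\Lh$. If $m=(v_h,0)$, then $\mathcal E=\int_\Omega|\nabla v_h|^2$ and $|v_h|=1$. In that case Step 1 and Lemma~\ref{lem:stray} give the two-sided estimate directly.
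\end{proof}

\subsection{Gamma-convergence of the three-dimensional energy}

\begin{proof}[Proof of Theorem~\ref{thm:3D}]
By Theorem~\ref{thm:red}, the energy bounds on $m_h$ give the corresponding bounds on $v_\eps=\om_h'$. Theorem~\ref{thm:2D} then applies, and its lower bounds pass back to $E_h$ by Theorem~\ref{thm:red}.

Since $\om_{h,3}^2\le1-|\om_h'|^2$, the convergence of $\om_h'$ to an $\Sp^1$-valued map in every $L^p(\dO)$, or in every $L^p(\Omega)$, forces $\om_{h,3}\to0$ in the same spaces. By \eqref{avg}, the bounded functions $\widetilde m_h-\om_h$ tend to zero in $L^2(\Omega_1)$, hence in every $L^p(\Omega_1)$. This proves (i)--(iii), with $\widetilde m'=e^{i\widehat\ph_0}$.

For (iv), take $m_h=(v_\eps,0)$ with $v_\eps$ from Theorem~\ref{thm:up}, and apply the last assertion of Theorem~\ref{thm:red}.
\end{proof}

\begin{remark}
The behaviour of minimisers described in \cite{IL} follows in the usual way. Compare a minimiser of $\Ed$ with the recovery sequence of an arbitrary pair of vortices of multiplicity one. Theorem~\ref{thm:2D} then gives $N=2$ and $d_1=d_2=1$, and shows that the limiting pair minimises $\W$. The integral in \eqref{low2} must tend to zero, so $\widehat\ph_0=\ph_*$. The same comparison locates the vortices of minimisers of $E_h$ in the regime \eqref{R2}. For $\Omega=B$ and $\Phi=\mathrm{id}$, the mean value property gives $\Lambda(\psi_0)=-2\pi\,\delta\cdot\nabla\psi_0(0)=2\pi\sum_jd_j\,\delta\cdot a_j^\perp$. Thus Lemma~\ref{lem:W} agrees with the formula of \cite[Theorem 1.6(i)]{IL}.
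\end{remark}

\end{document}
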